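\documentclass[10pt,reqno]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Croke's characterization of the hemisphere]{A short proof of Croke's characterization of the hemisphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Croke proved that a surface of finite area whose geodesics never cross twice satisfies $L^2\geq 2\pi A$, and deduced a characterization of the round hemisphere. We give a short, self-contained proof of both results. One change of variables shows that no geodesic is longer than half the boundary, and the inequality follows. In the characterization, a substitution in a single integral replaces the appeal to the Berger--Kazdan inequality.
\end{abstract}

\maketitle

\section{Introduction}

This note simplifies the proofs of the results of Croke \cite{Cr2}. Let $M$ be a smooth Riemannian surface of area $A$ whose boundary, possibly empty, has length $L$. It need not be compact or convex. A \emph{chord} (a ``complete geodesic'' in \cite{Cr2}) is a maximal geodesic of the interior of $M$, together with any endpoints it has on $\partial M$. As is implicit in \cite{Cr2}, we assume that in each direction a chord either reaches the boundary or has infinite length. This is automatic if $M$ is complete as a metric space.

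Intersections are counted with multiplicity, so the hypotheses below exclude closed geodesics, as Croke's do. Multiplicity makes no other difference, since geodesics passing beside a self-crossing can meet its two branches at distinct points.

\begin{theorem}[Croke]\label{main}
Suppose that $A<\infty$ and that any two distinct chords meet at most once in the interior of $M$. Then
$$L^2\geq 2\pi A,$$
with equality if and only if every two chords intersect.
\end{theorem}

The proof in \cite{Cr2} first rules out infinite chords by a separate argument about their limit points. It then introduces the measure space of chords, derives Crofton's formula, and integrates the intersection number over pairs. For strictly convex domains, Hoisington and McGrath \cite{HM} give another proof, which adds a remainder term.

Here we integrate one function, the reciprocal of the chord length, over the unit tangent bundle. This shows that \emph{every chord has length at most $L/2$}, a bound which both rules out infinite chords and gives the inequality. The use of a chord as a transversal in Santal\'o's formula is taken from \cite{Cr2}, and the first identity of Proposition \ref{identities} is a form of Crofton's formula that does not presuppose finite chords. Division by the chord length is a familiar device; see for instance \cite[Lemma 2.3]{Li}.

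The equality case leads to the characterization.

\begin{corollary}[Croke]\label{hemisphere}
A surface of finite area is a round hemisphere if and only if almost every pair of its chords meet exactly once.
\end{corollary}

Croke obtains this from the equality case of \cite[Theorem 11]{Cr1}, which rests on the Berger--Kazdan inequality \cite[Appendices D and E]{Be}. One could instead use Bangert's theorem on chords of constant length \cite{Ba}, which rests on the solution of the Blaschke conjecture for spheres. We use none of these results. We do follow Berger and Croke in averaging the area in polar coordinates over all centers, and we arrive at the triple integral of Berger and Kazdan. On a surface, however, a substitution turns that integral into $\int_0^\pi(\psi')^{-2}dt$, where $\int_0^\pi\psi'\,dt=\pi$, and its minimum can be read off. We have not seen this substitution elsewhere, although it is elementary enough that it may be known.

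The flat plane shows that finite area is needed in both statements. The questions about planes recorded in \cite{Cr2} are answered in a recent preprint of Chen and Ge \cite{CG}.

\section{Proofs}

Let $M$ satisfy the hypotheses of Theorem \ref{main}. No chord passes twice through an interior point, since any other chord through that point would meet it twice. We attach an open collar to $\partial M$ and extend the metric, so that geodesics can be continued slightly past the boundary.

Let $U$ be the unit tangent bundle of the interior of $M$, with its Liouville measure $du$ of total mass $2\pi A$. ``Almost every'' chord, or pair of chords, refers to this measure. Write $\gamma_u$ for the geodesic with initial velocity $u$, and $\ell(u)\in(0,\infty]$ for the length of its chord. On $U$ we have $\ell(u)=\ell_+(u)+\ell_+(-u)$, where $\ell_+(u)$, the time at which $\gamma_u$ first reaches $\partial M$, is lower semicontinuous. The geodesics tangent to $\partial M$ form a one-parameter family, as do those through a given point. Since $\dim U=3$, their velocities form null sets.

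Let $V$ be an open set of unit vectors based on a curve and transverse to it. Give $V$ the measure $d\mu=|\cos\theta|\,d\theta\,ds$, where $s$ is arclength and $\theta$ is the angle with the normal. Santal\'o's formula \cite[Chapter 19]{Sa} says that, under the map $(v,t)\mapsto u=\gamma_v'(t)$,
\begin{equation}\label{santalo}
du=d\mu\,dt.
\end{equation}
Indeed, the geodesic flow preserves $du$, so it is enough to compute the Jacobian at $t=0$. There it is the area $|\cos\theta|$ of the parallelogram spanned by $v$ and the unit tangent of the curve.

\begin{proposition}\label{identities}
Let $\sigma$ be a chord, of length $\ell(\sigma)\leq\infty$, and let $U_\sigma\subset U$ consist of the vectors whose chord crosses $\sigma$ at an interior point. Then, with $1/\infty=0$,
$$\int_{U_\sigma}\frac{du}{\ell(u)}=4\ell(\sigma)
\qquad\text{and}\qquad
\int_U\frac{du}{\ell(u)}=2L.$$
\end{proposition}

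\begin{proof}
Let $V$ consist either of the unit vectors transverse to $\sigma$ at its interior points, or of the inward pointing unit vectors along $\partial M$. Then $\mu(V)$ is $4\ell(\sigma)$ or $2L$, respectively. For $v\in V$, let $t$ run over the open interval of length $\ell(v)$ that parametrizes the interior of its chord. The velocity of an oriented chord lies in $V$ at most once, so $(v,t)\mapsto\gamma_v'(t)$ is injective. Call its image $W$.

By \eqref{santalo}, $\int_V\ell\,d\mu=\int_W du\leq 2\pi A$. Hence $\ell$ is finite almost everywhere on $V$, and \eqref{santalo} gives $\int_W du/\ell=\mu(V)$. In the first case $W=U_\sigma$. In the second, $W$ contains every $u$ with $\ell(u)<\infty$, except for the null set of those whose chord starts tangent to $\partial M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose $L<\infty$. Since $U_\sigma\subset U$, the proposition gives $\ell(\sigma)\leq L/2$ for every chord, with equality exactly when $U_\sigma$ has full measure. Therefore
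$$2\pi A=\int_U du\leq\frac L2\int_U\frac{du}{\ell(u)}=L^2,$$
and
\begin{equation}\label{equality}
L^2=2\pi A\iff \ell=L/2\text{ a.e.}\iff\text{almost every pair of chords cross.}
\end{equation}
If $L=\infty$, the inequality is trivial and all three conditions fail: the third implies the second, which would give $2L=\int_U du/\ell=0$. Pairs with a common endpoint form a null set, so \eqref{equality} shows that equality holds if every two chords intersect.

Conversely, assume equality. As in \cite{Cr2}, we pass from almost every pair to every pair by continuity. In general a chord tangent to $\partial M$ can jump under perturbation, so we include a check that this does not happen here.

As Croke observes, no chord has two conjugate points in its interior. A nonzero normal Jacobi field changes sign at each zero, so two interior zeros would produce nearby geodesics crossing the chord twice. Now suppose that some chord $\sigma:[0,b]\to M$ has length $b<L/2$. Approximating one of its velocities by vectors with $\ell=L/2$, we obtain chords that follow $\sigma$ and run a definite distance past one of its ends, say $\sigma(b)$. If the ends of $\sigma$ were conjugate, then on these chords the Jacobi field vanishing at a small time $\epsilon>0$ would vanish again near $b$, which is impossible. So the inverse function theorem lets us perturb $\sigma$ to a geodesic segment of length less than $L/2$ with both ends outside $M$. Then $\ell<L/2$ in a neighborhood of the velocity at its midpoint, contrary to \eqref{equality}.

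Thus every chord has length $L/2$, and $\ell_+(u)=L/2-\ell_+(-u)$ is upper as well as lower semicontinuous. Chords therefore depend continuously on $u$. The intersecting pairs form a closed dense subset of $U\times U$, so every two chords intersect.
\end{proof}

\begin{proof}[Proof of Corollary \ref{hemisphere}]
Hemispheres have the stated property, since two great circles meet in a pair of antipodal points. Suppose that $M$ has it. Two transverse interior intersections would persist for an open set of pairs, so $M$ satisfies the hypotheses of Theorem \ref{main}. Equality holds by \eqref{equality}. After scaling, $L=A=2\pi$ and, by the preceding proof, every chord has length $\pi$.

We first show that the curvature $K$ is $1$. Along a chord $\gamma:[0,\pi]\to M$, let $J(a,\cdot)$ be the solution of $y''+Ky=0$ with value $0$ and derivative $1$ at $a$. It is positive on $(a,\pi)$ when $0<a<\pi$, since there are no interior conjugate pairs. Put
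$$B(\gamma)=\int_0^\pi\!\!\int_a^\pi J(a,b)\,db\,da.$$
The geodesics leaving an interior point do not meet again in the interior, so they sweep out an area of at most $A$, and $J$ is the area element in these polar coordinates. Integrate over the center, and apply \eqref{santalo} to the set $V$ of inward unit vectors along $\partial M$. Since $\mu(V)=4\pi$, we obtain
\begin{equation}\label{mean}
\int_V B(\gamma_v)\,d\mu(v)\leq A^2=\pi\mu(V).
\end{equation}

Now fix $\gamma$. The solution $J(0,\cdot)$ is nonnegative by continuity and has only simple zeros, so it is positive on $(0,\pi)$. Let $y$ be its multiple with $\int_0^\pi y=2$, and define $\psi:[0,\pi]\to[0,\pi]$ by
$$\int_0^t y=1-\cos\psi(t).$$
Then $\psi$ increases from $0$ to $\pi$, and on $(0,\pi)$ we have $y=\psi'\sin\psi$ and $\int_t^\pi y=1+\cos\psi(t)$. Reduction of order gives $J(a,b)=y(a)y(b)\int_a^b y(t)^{-2}dt$. Integrating first in $a$ and $b$, and using $x^{-2}\geq 3-2x$ for $x>0$, we find
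$$B(\gamma)=\int_0^\pi\frac{\big(\int_0^t y\big)\big(\int_t^\pi y\big)}{y(t)^2}\,dt
=\int_0^\pi\frac{dt}{\psi'(t)^2}
\geq\int_0^\pi(3-2\psi')\,dt=\pi.$$
Equality forces $\psi'=1$, hence $y=\sin t$ and $K=1$ along $\gamma$. By \eqref{mean}, equality holds for almost every chord. Thus $K\equiv1$.

It remains to identify $M$. The chords leaving a fixed boundary point transversally define a map $E(t,\theta)$ from $(0,\pi)\times(-\frac\pi2,\frac\pi2)$ to the interior of $M$. It pulls the metric back to $dt^2+\sin^2t\,d\theta^2$, so it is a local isometry defined on the open unit hemisphere. Each open half great circle in that hemisphere has length $\pi$, and so maps onto the whole interior of a chord. Any two points of the open hemisphere lie on such a half circle, and chords do not meet themselves in the interior, so $E$ is injective.

Moreover, the image of $E$ contains the interior of every chord that meets it. It is therefore a component of the interior of $M$, and it is the only one because its area is $2\pi=A$. Hence $M$ embeds isometrically in the completion of its interior, which is the closed hemisphere. The embedding is onto, since each point of the equator is an end of a chord.
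\end{proof}

\end{document}
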